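\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\title{Average crosscap number of a closed braid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the crosscap number, genus, and crossing number of the closure of a random braid word of length $n$ are all comparable to $n$ with high probability. The constants are absolute, and the number of strands may be any integer between $3$ and $n/(\log n)^9$. For each fixed number of strands we prove a law of large numbers: the crosscap number and the genus, divided by $n$, converge in probability and on average to positive constants. The proofs combine normal surfaces, a flaring inequality for multicurves that is uniform in the number of strands, and a spectral gap.
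\end{abstract}
\maketitle

\section{Introduction}

In this paper a \textit{spanning surface} for a link $L\subset S^3$ is a compact embedded surface with boundary $L$ and without closed components. It need not be connected or orientable.

\begin{definition}
Let $\chi(L)$ be the largest Euler characteristic of a spanning surface for $L$. If $L$ is oriented, let $\chi^+(L)$ be the largest Euler characteristic of a compatibly oriented one. Among connected spanning surfaces, the least first Betti number is the \textit{unoriented genus} $\Gamma(L)$, the least first Betti number of a nonorientable one is the \textit{crosscap number} $\gamma(L)$, and the least genus of a compatibly oriented one is the \textit{genus} $g(L)$.
\end{definition}

The nonorientable invariants go back to Clark \cite{Clark}. Write $|L|$ for the number of components of $L$ and $\mathrm{cr}(L)$ for its crossing number. Joining components by tubes and adding a crosscap gives
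\begin{equation}\label{E:compare}
1-\chi(L)\leq \Gamma(L)\leq\gamma(L)\leq 2|L|-\chi(L),\qquad \bigl|2g(L)+\chi^+(L)\bigr|\leq |L|,
\end{equation}
and checkerboard surfaces give $-\chi(L)\leq \mathrm{cr}(L)/2$.

Lower bounds for the crosscap number are much harder to find. Hatcher and Thurston \cite{HT} classified the incompressible spanning surfaces of $2$-bridge knots. For alternating links, Adams and Kindred \cite{AK} proved that a state surface realizes $\Gamma$, and Kalfagianni and Lee \cite{KL} estimated $\gamma$ from the Jones polynomial. These results depend on special diagrams. The classical bound that applies to every link, the rank of the first homology of the double branched cover, is less than the braid index.

Experiments of Dunfield and his collaborators \cite{Dunfield} suggest that the genus of a random knot is proportional to its number of crossings. This led Cohen \cite{Cohen} to study the average genus of $2$-bridge knots, which was then computed by Suzuki and Tran \cite{ST} and by Cohen and Lowrance \cite{CL}. Cohen, Kindred, Lowrance, Shanahan, and Van Cott \cite{CKLSV} proved that the average crosscap number of a $2$-bridge knot with $n$ crossings is $\frac n3+\frac19+o(1)$. These computations rest on continued fractions. We ask whether the same linear behavior holds in a model that produces every knot and link, where no such formula is available.

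We use closed braids. A \textit{random word} of length $n$ on $m$ strands is chosen uniformly among the $(2m-2)^n$ words in $\sigma_1^{\pm1},\dots,\sigma_{m-1}^{\pm1}$. The closure of a word $w$ is denoted $\widehat w$. See Even-Zohar \cite{EZ} for a survey of this and other models. For fixed $m$, Ma \cite{Ma} proved that $\widehat w$ is usually hyperbolic, and Ito \cite{Ito11,Ito15} proved that its genus tends to infinity. Ville \cite{Ville} computed average Casson invariants in several braid models; see also \cite{CV}.

Distance in the curve complex, as in \cite{BS,Maher}, is the usual source of linear genus bounds when $m$ is fixed. It cannot give bounds that are uniform in $m$. Indeed, when $n$ is much smaller than $m^2$, a random word moves some curve a distance at most two. Our first theorem applies in this range as well.

\begin{theorem}\label{T:lower}
There are absolute constants $\kappa>0$ and $n_0$ with the following property. Let $n\geq n_0$ and $3\leq m\leq n/(\log n)^9$, and let $w$ be a random word of length $n$ on $m$ strands. With probability at least $1-n^{-10}$, every spanning surface $F$ for $\widehat w$, orientable or not, satisfies $-\chi(F)\geq\kappa n$.
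\end{theorem}

The range of $m$ is sharp up to the logarithmic factor, because Seifert's algorithm gives a surface with $\chi=m-n$. That surface and the inequalities above give the following consequence, after increasing $n_0$.

\begin{cor}
Under the same hypotheses and with the same probability, each of $\Gamma(\widehat w)$, $\gamma(\widehat w)$, $g(\widehat w)$, and $\mathrm{cr}(\widehat w)$ lies between $\kappa n/3$ and $2n$.
\end{cor}

Thus the crosscap number and the genus of a random closed braid are comparable to its crossing number, with absolute constants. The closest uniform result that we know concerns word length in the braid group, and is due to Vershik, Nechaev, and Bikbov \cite{VNB}. When $m$ is large compared with $\sqrt n$, the closure typically has many components; Remark~\ref{R:knots} gives a version for knots in the whole range.

Let $\overline\Gamma(m,n)$, $\overline\gamma(m,n)$, and $\overline g(m,n)$ be the averages of $\Gamma(\widehat w)$, $\gamma(\widehat w)$, and $g(\widehat w)$ over all words of length $n$ on $m$ strands. Our second theorem supplies, for every $m$, the counterpart of the coefficient $\frac13$ in \cite{CKLSV}.

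\begin{theorem}\label{T:average}
For each $m\geq3$ there are constants $\lambda_m$ and $\lambda_m^+$, with $\kappa\leq\lambda_m\leq\frac12$ and $\lambda_m\leq\lambda_m^+\leq1$, such that
\[
\frac{\Gamma(\widehat w)}{n}\to\lambda_m,\qquad \frac{\gamma(\widehat w)}{n}\to\lambda_m,\qquad \frac{2g(\widehat w)}{n}\to\lambda_m^+
\]
in probability as $n\to\infty$. In particular, $\overline\Gamma(m,n)$ and $\overline\gamma(m,n)$ equal $\lambda_mn+o(n)$, and $\overline g(m,n)=\frac12\lambda_m^+n+o(n)$. The same statements hold, along $n\equiv m-1\pmod 2$, if we use only the words whose closures are knots.
\end{theorem}

We do not compute these constants. We also stress that our averages are over words, and not over knot types.

The proofs view a spanning surface as a movie of multicurves in the pages around the braid axis. In normal form, this movie is determined by its first frame and by the number of saddles at each step. A spectral gap shows that a prescribed movie with few saddles occurs with exponentially small probability. Two things prevent an immediate union bound: the first frame can be arbitrarily complicated, and intersections with the axis can pay for arbitrarily many saddles. We remove both difficulties with a flaring inequality, which says that every multicurve grows, forward or backward in time, within $m(\log n)^{O(1)}$ letters.

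Section~\ref{S:background} collects background on multicurves and random words. Section~\ref{S:flaring} proves the flaring inequality, and Section~\ref{S:normal} applies it to spanning surfaces. Theorem~\ref{T:lower} is proved in Section~\ref{S:lower}, and Theorem~\ref{T:average} in Section~\ref{S:average}.

\section{Background}\label{S:background}

Throughout, $m\geq3$, and $C$ and $c$ denote positive absolute constants whose values may change from line to line.

\subsection{Multicurves}

Let $\Sigma$ be a disk with $m$ holes in a row, with one marked point on each of its $m+1$ boundary circles. The braid group acts on $\Sigma$ by sliding the holes without rotating them. A \textit{multicurve} is a compact properly embedded $1$-manifold that misses the marked points and has no component cutting off a disk. Multicurves are taken up to isotopy fixing the marked points. A multicurve is \textit{spanning} if it has exactly one endpoint on each hole; it may have any number on the outer boundary. A closed component parallel to the boundary is \textit{peripheral}. A \textit{curve} is a closed, connected, nonperipheral multicurve.

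The intersection number $i(\cdot,\cdot)$ is minimized over all isotopies, including those that rotate boundary circles, and is extended additively to finite sets. Peripheral components contribute nothing. For the other components it is realized by geodesics in a hyperbolic metric in which the boundary circles are cusps. A finite set of curves \textit{fills} if every curve crosses one of its members.

\begin{lemma}\label{L:fill}
Let $\mathcal T$ be a finite set of curves.
\begin{itemize}
\item[(a)] If each member of $\mathcal T$ encloses exactly two holes, and these pairs form a connected graph on the $m$ holes, then $\mathcal T$ fills.
\item[(b)] If $\mathcal T$ fills, then $i(y,z)\leq 8\,i(y,\mathcal T)\,i(z,\mathcal T)$ for all multicurves $y$ and $z$.
\end{itemize}
\end{lemma}

\begin{proof}
A curve encloses a set $I$ of holes with $2\leq|I|\leq m-1$. Some pair has exactly one hole in $I$. That pair and $I$ are neither nested nor disjoint, so the two curves cross. This proves (a).

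For (b), use geodesics. The regions complementary to $\mathcal T$ are convex polygons with at most one cusp. Two simple geodesic segments in such a region meet at most twice, since they form no bigon. Finally, $\mathcal T$ cuts $y$ and $z$ into at most $2i(y,\mathcal T)$ and $2i(z,\mathcal T)$ segments.
\end{proof}

Let $r_j$ be the round curve enclosing holes $j$ and $j+1$, so that $\sigma_j^2$ acts on curves as a Dehn twist about $r_j$. The set $\mu=\{r_1,\dots,r_{m-1}\}$ fills. We call any image of $\mu$ under a braid a \textit{marking}. Every nonperipheral component of a multicurve crosses every marking.

For a curve $\alpha$, let $d_\alpha(y,z)$ be the annular projection distance of Masur and Minsky \cite{MM}. To define it, lift $y$ and $z$ to the annular cover corresponding to $\alpha$ and keep the lifts that cross the core. Then take the diameter of this set of arcs, where two distinct arcs are at distance one more than their intersection number. Here $y$ and $z$ are markings, or multicurves crossing $\alpha$. The triangle inequality holds.

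\begin{lemma}\label{L:annular}
There is an absolute constant $K\geq10$ such that the following hold for all curves $\alpha,\beta$ that cross, all markings $\mu'$, and all multicurves $y,z$ crossing $\alpha$.
\begin{itemize}
\item[(a)] $i(y,z)\geq (d_\alpha(y,z)-K)\,i(y,\alpha)\,i(z,\alpha)$.
\item[(b)] $d_\alpha(\mu',\mu')\leq K$, and $d_\alpha(\beta,T_\alpha^k\beta)\geq|k|-K$, where $T_\alpha$ is the Dehn twist.
\item[(c)] If $d_\beta(\mu',\alpha)\geq K$, then $d_\alpha(\mu',\beta)\leq K$.
\end{itemize}
\end{lemma}

\begin{proof}
In the annular cover, a geodesic crossing the core makes less than half a turn on each side of the standard collar. Two such geodesics therefore meet at most twice outside the collar. The collar embeds in $\Sigma$, and summing over pairs of lifts gives (a). The first part of (b) follows, since two curves of a marking meet at most twice. The second part is in \cite[Section 2.4]{MM}.

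Behrstock's inequality \cite{Behrstock}, with Leininger's constants \cite{Mangahas}, says that $d_\beta(u,\alpha)\geq10$ implies $d_\alpha(u,\beta)\leq4$ for a curve $u$. Apply it to a curve $u$ of $\mu'$ crossing $\beta$, and enlarge $K$, to obtain (c).
\end{proof}

\subsection{Triangulations}\label{S:tri}

We use triangulations of $\Sigma$ whose vertices are the marked points, so that each boundary circle is an edge. A multicurve is determined by its normal coordinates $x(e)$, the numbers of times that its normal representative meets the edges $e$.

Fix a triangulation $\tau$ that contains, for each $j$, a loop at the outer marked point enclosing the first $j$ holes. These loops cut $\Sigma$ into $m$ regions with one hole each. The first is a monogon and the others are bigons, which we triangulate identically. The generator $\sigma_j$ is supported in regions $j$ and $j+1$. Flip graphs are connected \cite{Hatcher}, so we may fix a sequence of at most $C$ flips inside these two regions leading from $\tau$ to $\sigma_j\tau$. We do the same for $\sigma_j^{-1}$, and for the twists about each hole.

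The \textit{depth} of a word is the greatest length of a subsequence in which consecutive indices differ by at most one. A letter multiplies the largest coordinate in its two regions by at most $C$, and those coordinates are changed only by letters whose indices are within one of its own. By induction,
\begin{equation}\label{E:depth}
\text{a word of depth $d$ multiplies the largest normal coordinate by at most $C^d$.}
\end{equation}

\subsection{Rounds and blocks}

It is convenient to randomize the length of the word. Put $N=\lfloor n/(m-1)\rfloor$ and $\theta=n/(N(m-1))\in[1,2)$. In a \textit{round}, each index $1,\dots,m-1$ occurs at the times of an independent rate one Poisson process on $[0,\theta]$, and each letter receives an independent uniform sign. A \textit{Poisson word} is a product of $N$ independent rounds. It has length $n$ with probability at least $1/(3\sqrt n)$, and conditioned on this it is a random word of length $n$. It is therefore enough to bound failure probabilities for Poisson words by $n^{-11}$. The \textit{shadow} of a word is its sequence of indices, divided into rounds.

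Fix an even integer $M$ with $26K/\sqrt M\leq2^{-9}$. Put $j'=j+1$ for $j\leq m-2$, and $j'=m-2$ for $j=m-1$. A round has a \textit{block} at $j$ if its letters with indices within one of $j$ or $j'$ are exactly the following, in order: $M$ letters of index $j'$, then $M$ of index $j$, then $M$ of index $j'$. This depends only on the shadow, and it has probability at least an absolute constant $\delta>0$.

A block commutes with all other letters in its round. We reorder each round so that its blocks are subwords, which changes neither the braid nor the depth. A block represents the pure braid
\[
\sigma_{j'}^{2\nu_1}\sigma_j^{2\nu_2}\sigma_{j'}^{2\nu_3}.
\]
Given the shadow, the integers $\nu_i$ are independent and symmetric, and each takes any one value with probability at most $M^{-1/2}$.

Extend the word periodically. A \textit{position} $p$ is a gap between letters. Let $w_p$ be the braid read from the origin to $p$, and put $\mu_p=w_p(\mu)$. We use an integer \textit{time} $t$ for the position at the end of round $t$, and set
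\[
\|z\|_t=i(z,\mu_t).
\]
A block at $j$ beginning at position $p$ has a \textit{first}, a \textit{middle}, and a \textit{last} curve:
\[
\alpha^-=w_p(r_{j'}),\qquad \alpha=w_p\sigma_{j'}^{2\nu_1}(r_j),\qquad \alpha^+=w_p\sigma_{j'}^{2\nu_1}\sigma_j^{2\nu_2}(r_{j'}).
\]
The middle curve belongs to the marking at a position inside the block. It encloses two strands, which are determined by the shadow. We regard the block as an edge joining these strands, so that any set of blocks is a graph on the $m$ strands.

\section{Growth of multicurves along a random braid}\label{S:flaring}

We borrow the following term from Bestvina and Feighn \cite{BF}.

\begin{definition}
A time $t$ is \textit{$H$-flaring} if the word between times $t-H$ and $t+H$ has depth at most $80H$, and every multicurve $z$ satisfies
\begin{equation}\label{E:flare}
\|z\|_t\leq\tfrac14\left(\|z\|_{t-H}+\|z\|_{t+H}\right).
\end{equation}
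\end{definition}

This property depends only on the $2H$ rounds in question.

\begin{prop}\label{P:flare}
There is an absolute integer $A$ such that, if $k\geq A\log m$ is an integer and $H=Ak^4\leq N/2$, then each time $t$ is $H$-flaring with probability at least $1-e^{-ck}$.
\end{prop}

We first treat the shadow and then the signs. In both lemmas $k\geq C\log m$, with $C$ sufficiently large.

\begin{lemma}\label{L:shadow}
With probability at least $1-e^{-ck}$, a given run of $k$ rounds has depth at most $40k$ and its blocks form a connected graph.
\end{lemma}

\begin{proof}
The expected number of subsequences of length $\ell$ in which consecutive indices differ by at most one is at most $m3^\ell(2k)^\ell/\ell!$. For $\ell=40k$ this is at most $m2^{-40k}$.

For connectivity, fix two strands that are adjacent at the start, and put a token on each. The second token stays on its strand. Whenever a round has a block joining the strand of the first token to its neighbor in the direction of the second token, move the first token to that neighbor. If the tokens ever meet, the original strands are connected in the graph.

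Suppose the tokens are at distance $D>0$ at the start of a round. Let $\widetilde D$ be the distance between the same two strands at the end of the round. A block is a pure braid that no other strand crosses. So the new distance $D'$ between the tokens is $\widetilde D-1$ if the required block occurs, and $\widetilde D$ otherwise.

Each strand steps left and right at rate one, except at the ends of the row. Until the two strands are adjacent, the ends can only suppress steps that would increase their distance. Hence $\mathbb E\widetilde D\leq D+\delta/2$ once $D$ exceeds an absolute constant $D_0$, and then $\mathbb E D'\leq D-\delta/2$. The increments have uniform Poisson tails, so for a small absolute $\eta>0$ we have
\[
\mathbb E\,e^{\eta D'}\leq(1-c)e^{\eta D}\quad\text{if }D>D_0,\qquad \mathbb E\,e^{\eta D'}\leq C\quad\text{if }D\leq D_0.
\]
The return times to $\{D\leq D_0\}$ thus have uniform exponential tails. From that set the tokens meet within $D_0$ rounds with probability at least $c$: prescribe the required blocks, and no other letters near the tokens. So the tokens fail to meet within $k$ rounds with probability at most $Ce^{-ck}$. Now sum over the $m-1$ adjacent pairs.
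\end{proof}

A \textit{window} consists of $k$ consecutive runs of $k$ rounds. Let $p$ and $p'$ be positions before and after a window, at most one period apart. A block in the window is \textit{$(p,p')$-good} if its middle curve satisfies $d_\alpha(\mu_p,\mu_{p'})\geq10K$.

These events are not independent. We split each into conditions that can be tested by revealing the signs in one direction. This is in the spirit of the alignment arguments of Gou\"ezel \cite{Gouezel}.

\begin{lemma}\label{L:signs}
Fix a shadow for which each of the $k$ runs in a window has a connected graph of blocks. With probability at least $1-6k2^{-k}$ over the signs, the $(p,p')$-good blocks of the window form a connected graph.
\end{lemma}

\begin{proof}
Consider three ways in which a block can fail:
\[
\text{(i) } d_{\alpha^-}(\mu_p,\alpha)<K,\qquad \text{(ii) }|\nu_2|<13K,\qquad \text{(iii) }d_{\alpha^+}(\mu_{p'},\alpha)<K.
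\]
If none occurs, Lemma~\ref{L:annular} gives $d_\alpha(\mu_p,\alpha^-)\leq K$, $d_\alpha(\mu_{p'},\alpha^+)\leq K$, and $d_\alpha(\alpha^-,\alpha^+)\geq12K$. The block is then good.

Event (i) depends only on $\nu_1$ and the signs between $p$ and the block. Given those earlier signs, it holds for at most $3K+1$ values of $\nu_1$, by Lemma~\ref{L:annular}(b). Its conditional probability is thus at most $2^{-9}$. Revealing the signs from left to right, we see that $s$ specified blocks all satisfy (i) with probability at most $2^{-9s}$.

Since projection distances are invariant under the braid group, event (iii) depends only on $\nu_3$ and the signs between the block and $p'$. Revealing the signs from right to left gives the same bound for (iii). Independence gives it for (ii). If $s$ specified blocks are all not good, at least a third of them fail in the same way. This has probability at most $3\cdot2^s\cdot2^{-3s}=3\cdot4^{-s}$.

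We finish by counting cuts, as Karger does \cite{Karger}. The graph of all blocks in the window has $k$ edge-disjoint spanning trees, so every cut has at least $k$ edges. A cut with $s$ edges meets one of these trees in at most $s/k$ edges, and it is determined by those edges. There are therefore at most $km^{s/k}\leq k2^s$ such cuts. The probability that some cut has no good edge is at most $\sum_{s\geq k}3k2^{-s}=6k2^{-k}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:flare}]
Divide the rounds between $t-H$ and $t+H$ into $2J$ windows, where $J=Ak^2$. Assume that the conclusion of Lemma~\ref{L:shadow} holds in every run. The depth is then at most $80H$, so there are at most $80mH$ letters. Assume also that the conclusion of Lemma~\ref{L:signs} holds for every window and all positions $p,p'$ in this range on either side of it. The number of these conditions is polynomial in $m$ and $k$. For large $A$, they all hold with probability at least $1-e^{-ck}$. By Lemma~\ref{L:fill}(a), the middle curves of the good blocks fill in every case.

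We claim that if $j$ whole windows lie between positions $p$ and $p'$, then
\begin{equation}\label{E:growth}
i(u,\mu_{p'})\geq2^j\quad\text{for every }u\in\mu_p.
\end{equation}
This is clear for $j=0$. Otherwise, the one of these windows nearest $p$ contains a good block whose middle curve $\alpha$ crosses $u$. Each $v\in\mu_{p'}$ that crosses $\alpha$ has $d_\alpha(u,v)\geq8K$, so $i(u,v)\geq2\,i(\alpha,v)$ by Lemma~\ref{L:annular}(a). Hence $i(u,\mu_{p'})\geq2\,i(\alpha,\mu_{p'})$. The curve $\alpha$ belongs to a marking inside that window, so \eqref{E:growth} follows by induction. The argument applies with $p$ and $p'$ in either order.

Now choose a spanning tree of $(t-H,t+H)$-good blocks in the window beginning at $t$, and let $\mathcal T$ be its set of middle curves. Suppose that $z$ crosses $\alpha\in\mathcal T$. For one choice of sign we have $d_\alpha(z,\mu_{t\pm H})\geq5K$. For that sign, Lemma~\ref{L:annular} and \eqref{E:growth} give
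\[
\|z\|_{t\pm H}\geq i(z,\alpha)\,i(\alpha,\mu_{t\pm H})\geq2^{J-1}i(z,\alpha).
\]
On the other hand, a window has depth at most $40k^2$, so $i(\mu_t,\mathcal T)\leq m^2C^{k^2}$ by \eqref{E:depth}. Lemma~\ref{L:fill}(b) now yields
\[
\|z\|_t\leq8\,i(\mu_t,\mathcal T)\,i(z,\mathcal T)\leq 8m^3C^{k^2}2^{1-J}\left(\|z\|_{t-H}+\|z\|_{t+H}\right).
\]
Here $C$ does not depend on $A$, so the coefficient is at most $\frac14$ when $A$ is large.
\end{proof}

\section{A normal form for spanning surfaces}\label{S:normal}

Call a spanning surface \textit{optimal} if it realizes $\chi(\widehat w)$. Everything in this section also holds, with the same proofs, for oriented surfaces realizing $\chi^+(\widehat w)$.

\subsection{Saddles and normal coordinates}

Let $w$ be a word of length $\ell\geq1$. Choose an optimal surface $F$ that meets the braid axis transversely in the least possible number $a$ of points. The exterior $E$ of the link and the axis fibers over the circle with fiber $\Sigma$. The boundary of $F\cap E$ consists of one longitude on each link component and $a$ meridians of the axis.

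Let the marked points of $\Sigma$ sweep out parallel longitudes and a parallel meridian, disjoint from $F$. Then $E$ is the mapping torus of $w\psi$, and $F\cap\partial E$ is vertical. Here $\psi$ is a product of powers of twists about holes, with one hole used for each link component. Note that $\psi$ fixes every curve.

The flips chosen in Section~\ref{S:tri} give triangulations $\tau=\tau_0,\tau_1,\dots,\tau_R=w\psi(\tau)$. Place $\tau_s$ in the fiber at level $s$, and let $z_s$ be the intersection of $F$ with that fiber. The next proposition adapts the usual description of normal surfaces in a layered triangulation; compare \cite{FH,Lackenby}. The count in (c) is familiar from braid foliations \cite{BiF}.

\begin{prop}\label{P:normal}
We can choose $F$ so that each $z_s$ is a spanning multicurve, normal with respect to $\tau_s$, and there are integers $h_s\geq0$ with the following properties.
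\begin{itemize}
\item[(a)] Suppose the flip from $\tau_s$ to $\tau_{s+1}$ replaces $e$ by $e'$ in a quadrilateral with consecutive sides $e_1,\dots,e_4$. Then $z_s$ and $z_{s+1}$ have the same coordinates on all common edges, and their coordinates on $e$ and $e'$ satisfy
\begin{equation}\label{E:ptolemy}
x(e)+x(e')=\max\{x(e_1)+x(e_3),\,x(e_2)+x(e_4)\}-2h_s.
\end{equation}
\item[(b)] The multicurve $z_{s+1}$ is obtained from $z_s$ by $h_s$ band moves along subarcs of $e'$. Conversely, $z_s$ is obtained from $z_{s+1}$ by $h_s$ band moves along subarcs of $e$.
\item[(c)] The total number $Q=\sum_s h_s$ of band moves is $a-\chi(F)$.
\item[(d)] At the level of a position $p$, every normal coordinate of the multicurve $z$ there is at most $Cm(\ell+Q)\,i(z,\mu_p)$.
\end{itemize}
\end{prop}

\begin{proof}
Cut $E$ along the levels, and along a wall $e\times[s,s+1]$ for each edge $e$ common to $\tau_s$ and $\tau_{s+1}$. The resulting cells are triangular prisms, together with one cell for each flip. Consider the optimal surfaces having the given boundary on $\partial E$. Choose $F$ among them to minimize first its \textit{weight}, the number of points on the edges of all the $\tau_s$, and then the number of components of its intersections with the $2$-cells.

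Compressing $F$ and discarding any closed component does not lower $\chi(F)$, and it raises neither $a$ nor the weight. An isotopy that removed two points from an outer boundary edge would lower $a$. Every other boundary edge meets $F$ only once. So the moves of Haken's normalization procedure \cite{Haken,Matveev} are all excluded by minimality. Thus $F$ meets each $2$-cell in arcs joining distinct edges, and each $3$-cell in disks that meet each edge of the cell at most once. No arc of $z_s$ cuts off a disk at the outer marked point, since an outermost such disk would let us lower $a$. Hence each $z_s$ is a normal spanning multicurve.

The arcs in the walls are vertical, so $F$ is a product in each prism. Collapsing the walls of a flip cell turns it into a tetrahedron, in which $F$ consists of normal triangles and quadrilaterals of at most one type. Let $h_s$ be the number of quadrilaterals that meet $e_1,\dots,e_4$ and miss $e$ and $e'$. Each of these is a saddle, and every other disk is a product of an arc with an interval. Counting points on the edges gives (a), and the saddles give (b). They also give $\chi(F\cap E)=-Q$, which is (c).

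For (d), we bound the two features that $i(z,\mu_p)$ does not see. The first is the number of turns that the arcs of $z_s$ make around a boundary circle, relative to $\tau_s$. This is defined up to a bounded error. A band move changes it by at most $C$, since the multicurves before and after the move can be made disjoint. Each letter also changes it by at most $C$, and a power of the twist about that circle shifts it by the exponent.

Follow a link component around, which takes at most $m$ periods. The number of turns returns to its initial value. So the exponent of $\psi$ for this component is at most $Cm(\ell+Q)$ in absolute value, and the number of turns varies by at most $Cm(\ell+Q)$ along the component. If it were much larger than this anywhere, it would be large and of one sign everywhere. A Dehn twist along the boundary torus would then remove a turn at every level and lower the weight. Thus there are at most $Cm(\ell+Q)$ turns. The same argument applies to the outer boundary when $a>0$.

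The second feature is the number of peripheral components. These can occur only at the outer boundary, and only when $a=0$. None of our band moves creates a contractible circle, because at every stage the arcs in the quadrilateral join distinct sides. So the outermost peripheral component takes part in no band move while a second one is present. A band move changes the number of peripheral components by at most two. If that number ever exceeded $2Q+1$, the outermost one would sweep out a closed component of $F$, which is impossible.

After removing the turns and the peripheral components, $z$ meets each edge at most $C\,i(z,\mu_p)$ times, by Lemma~\ref{L:fill}(b). It has at most $i(z,\mu_p)$ arcs, so each turn adds at most $C\,i(z,\mu_p)$ to a coordinate. This proves (d).
\end{proof}

\subsection{Consequences of flaring}

Regard the flips for $\psi$ as part of round $N$, and lift $F$ to the infinite cyclic cover of $E$. Let $z(t)$ be its multicurve at time $t$, and put
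\[
W(t)=\|z(t)\|_t.
\]
This function is positive and has period $N$. In the next two statements, $H$ is as in Proposition~\ref{P:flare}.

\begin{lemma}\label{L:maxprinciple}
If $t$ is $H$-flaring and $F$ has $q$ band moves between $t-H$ and $t+H$, then
\[
W(t)\leq\tfrac14\left(W(t-H)+W(t+H)\right)+e^{CH}q.
\]
\end{lemma}

\begin{proof}
The band moves of Proposition~\ref{P:normal}(b) run along an edge $e$, and each raises the intersection number with a curve $v$ by at most $2\,i(e,v)$. By \eqref{E:depth}, every edge that occurs between the two times satisfies $i(e,\mu_{t\pm H})\leq e^{CH}$. This includes the edges used for $\psi$, because twists about holes fix all curves. Hence $\|z(t)\|_{t\pm H}\leq W(t\pm H)+e^{CH}q$. Now apply \eqref{E:flare} to $z(t)$.
\end{proof}

\begin{prop}\label{P:apriori}
Suppose that every time is $H$-flaring and that $N\geq CH^2$, with $C$ sufficiently large. Then $W(t)\leq e^{CH}Q$ for all $t$, and $Q\leq-2\chi(F)$.
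\end{prop}

\begin{proof}
Apply Lemma~\ref{L:maxprinciple} at a maximum of $W$. This gives $W\leq e^{C_1H}Q$ for an absolute constant $C_1$, and in particular $Q>0$.

Since $Q=a-\chi(F)$, it remains to show that $a\leq Q/2$. Suppose that $a>Q/2$. Choose $J\leq CH$ with $2^J>8e^{C_1H}$. One period contains $16$ disjoint intervals of $2JH$ rounds, and one of them contains at most $Q/16$ band moves. Each band move involves at most two arcs, hence at most four endpoints on the axis. So more than $a/2$ of these endpoints lie on arcs that take part in no band move during the interval. These arcs form a multicurve $y$ that is contained in $z(t)$ throughout the interval. At its center $t_0$ we have $\|y\|_{t_0}\geq a/4>Q/8$.

By \eqref{E:flare}, one of $\|y\|_{t_0\pm H}$ is at least $2\|y\|_{t_0}$; say it is the later one. Whenever $\|y\|_{t+H}\geq2\|y\|_t$, inequality \eqref{E:flare} gives
\[
\|y\|_{t+2H}\geq4\|y\|_{t+H}-\|y\|_t\geq2\|y\|_{t+H}.
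\]
Therefore $W(t_0+JH)\geq\|y\|_{t_0+JH}>2^JQ/8>e^{C_1H}Q$, a contradiction.
\end{proof}

\section{The linear lower bound}\label{S:lower}

Let $\Omega$ be the countable set of spanning multicurves. The braid group permutes $\Omega$, and so it acts unitarily on $\ell^2(\Omega)$.

\begin{lemma}\label{L:gap}
There is an absolute constant $\rho<1$ such that the average of the action of a block, over all choices of its signs, has norm at most $\rho$ on $\ell^2(\Omega)$.
\end{lemma}

\begin{proof}
The block lies in $G=\langle\sigma_j^2,\sigma_{j'}^2\rangle$. This group is supported in a disk $Y$ with three holes, which is a four-holed sphere. It acts on the slopes in $Y$ as the level two congruence subgroup of $\mathrm{PSL}_2(\mathbb Z)$. Thus $G$ is free of rank two, and the stabilizer of a slope is cyclic.

Pull $z\in\Omega$ tight with respect to $Y$. The arc of $z\cap Y$ leaving the first hole ends on another boundary circle of $Y$, so it has a slope. The stabilizer of $z$ in $G$ fixes this slope and is therefore cyclic. Since all stabilizers are amenable, $\ell^2(\Omega)$ is weakly contained in the regular representation of $G$ \cite[Appendices F and G]{BHV}. So the norm in question is at most the corresponding norm on $\ell^2(G)$.

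The law of the block is a fixed symmetric measure whose support generates $G$. By Kesten's theorem \cite{Kesten}, its norm on $\ell^2(G)$ is less than one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:lower}]
Take $k=\lceil C\log n\rceil$ with $C$ large, so that $H=Ak^4=O((\log n)^4)$. Since $N\geq(\log n)^9-1$, the hypotheses on $N$ in Propositions~\ref{P:flare} and \ref{P:apriori} hold for large $n$. Outside an event of probability $n^{-12}$, the Poisson word has the following properties:
\begin{enumerate}
\item every time is $H$-flaring;
\item the length is at most $2n$;
\item the first $N-1$ rounds contain at least $\delta n/40$ blocks.
\end{enumerate}
The first is Proposition~\ref{P:flare}. The others are Chernoff bounds; for (3), the blocks at $j=1,6,11,\dots$ in these rounds give at least $n/20$ independent trials.

Let $\kappa>0$ be small, and suppose that (1)--(3) hold and $-\chi(\widehat w)<\kappa n$. Take $F$ as in Proposition~\ref{P:normal}. By Proposition~\ref{P:apriori}, we have $Q\leq2\kappa n$. By that proposition and Proposition~\ref{P:normal}(d), the normal coordinates of $z(0)$ and $z(N-1)$ are at most $\exp(C(\log n)^4)$. Let $\Omega_0\subset\Omega$ consist of the multicurves whose coordinates in $\tau$ satisfy this bound. As $\tau$ has at most $Cm$ edges,
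\[
|\Omega_0|\leq\exp\left(Cm(\log n)^4\right)=e^{o(n)}.
\]

Give each letter a fixed bounded number of slots, enough for its flips with either sign. A \textit{pattern} assigns a nonnegative integer $h$ to each slot in the first $N-1$ rounds, with sum at most $2\kappa n$. There are at most $e^{\varepsilon(\kappa)n}$ patterns, where $\varepsilon(\kappa)\to0$ as $\kappa\to0$. We have shown that for some pattern, the recursion \eqref{E:ptolemy} carries the coordinates of some $x\in\Omega_0$ to those of some $x'\in\Omega_0$.

Now fix a shadow satisfying (2) and (3), a pattern, and $x,x'\in\Omega_0$. We bound the probability, over all choices of signs, that the recursion carries $x$ to $x'$. For a fixed value of $h$, Equation~\eqref{E:ptolemy} determines each of $x(e)$ and $x(e')$ from the other. A signed letter, with its entries of the pattern, therefore defines a partial injection of $\Omega$. This gives an operator of norm at most one on $\ell^2(\Omega)$. Let $P_i$ be the average of these operators over the two signs of the $i$th letter. The signs are independent, so the probability we want is
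\[
\left\langle\cdots P_2P_1\mathbf 1_x,\mathbf 1_{x'}\right\rangle.
\]

When $h=0$, Equation~\eqref{E:ptolemy} is the usual change of normal coordinates, and a letter acts as the inverse of its braid. The pattern vanishes on at least $(\delta/40-2\kappa)n$ blocks. For each of these, the product of the corresponding $P_i$ has norm at most $\rho$, by Lemma~\ref{L:gap} and the symmetry of the block. Summing over patterns and over $x$ and $x'$, we obtain a total probability of at most
\[
e^{o(n)}\,e^{\varepsilon(\kappa)n}\,\rho^{(\delta/40-2\kappa)n}.
\]
This is at most $e^{-cn}$ for a sufficiently small absolute $\kappa$. Thus a Poisson word has $-\chi(\widehat w)<\kappa n$ with probability at most $n^{-11}$. Conditioning on its length completes the proof.
\end{proof}

\begin{rem}\label{R:knots}
Any word $w$ can be completed to a knot. Choose $|\widehat w|-1$ distinct generators that join the components of $\widehat w$ in a tree, by a rule that depends only on the shadow. Let $u$ be their product, with the odd indices first. Then $\widehat{wu}$ is a knot, and Theorem~\ref{T:lower} holds for it too. To see this, regard $u$ as part of round $N$. It adds at most two to any depth, and it disturbs at most one of the $k$ spanning trees in Lemma~\ref{L:signs}. This affects only the constants in Proposition~\ref{P:flare}, and the count above does not use round $N$.
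\end{rem}

\section{From the lower bound to the average}\label{S:average}

In this section $m$ is fixed, and $C_m$ denotes a constant depending on $m$. We treat $\chi$; the argument for $\chi^+$ is the same, with all surfaces oriented. The plan is to compare $-\chi(\widehat w)$ with a subadditive function of $w$.

\subsection{Surfaces with standard boundary}

Place a braid $w$ in a ball bounded by two pages that meet along the axis. In each of these pages, join the $m$ endpoints of the braid to the axis by $m$ straight parallel arcs. The arcs meet in pairs on the axis and form the \textit{standard system} on the boundary sphere. A \textit{standard surface} for $w$ is a surface in the ball, without closed components, that is bounded by the braid and the standard system and meets the sphere only in that system. Define
\[
f(w)=\min\{m-\chi(S)~|~S\text{ is a standard surface for }w\}.
\]

This is nonnegative and depends only on the braid. Gluing two balls along a page glues their surfaces along $m$ arcs. Seifert's algorithm gives $f(\sigma_j^{\pm1})\leq1$. Identifying the two pages of one ball gives a spanning surface for $\widehat w$ with the same Euler characteristic. Writing $|w|$ for the length of $w$, we conclude that
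\begin{equation}\label{E:subadditive}
f(uv)\leq f(u)+f(v),\qquad f(w)\leq|w|,\qquad m-\chi(\widehat w)\leq f(w).
\end{equation}

\begin{lemma}\label{L:cut}
Let $F$ be as in Proposition~\ref{P:normal}, and write $w=uv$, where $u$ consists of the first $t$ rounds. Then $f(w)\leq-\chi(\widehat w)+2|u|+C_mW(t)$.
\end{lemma}

\begin{proof}
Since $w=u(vu)u^{-1}$, it is enough to show that $f(vu)\leq-\chi(F)+C_mW(t)$. Cut $S^3$ and $F$ along the page at time $t$. This changes $\chi(F)$ by at most $W(t)$. We obtain a ball containing $vu$, and a surface that meets its boundary sphere in the double of $z(t)$. We extend this surface over a collar of the sphere.

First join each peripheral component of $z(t)$ to its mirror image by an annulus. Let $y$ be the rest of the double. Fix an embedded path through the $2m$ endpoints of the braid that is symmetric in the two pages. Turns around the axis cancel in the double. So by Lemma~\ref{L:fill}(b), we can isotope $y$ to cross the path at most $C_mW(t)$ times.

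Slide these crossings off one end of the path, beginning with the nearest. To slide a crossing past an endpoint of the braid, push the strand of $y$ across the arc ending there and smooth the resulting intersection. This is a single band move. In the oriented case we use the oriented smoothing.

After at most $C_mW(t)$ band moves, $y$ meets the path only at the $2m$ endpoints. Cap its closed components with disks. What remains is one of finitely many arc systems. Each is dual to the same cohomology class of the punctured sphere as the standard system, with coefficients in $\mathbb Z/2$, or in $\mathbb Z$ in the oriented case. So each cobounds a fixed surface with the standard system in a collar.

Finally, discard any closed components. Since $F$ had none, there are at most $C_mW(t)$ of them. The result is a standard surface for $vu$ with Euler characteristic at least $\chi(F)-C_mW(t)$.
\end{proof}

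\subsection{The asymptotic formula}

The bound on $W$ in Proposition~\ref{P:apriori} is too weak for Lemma~\ref{L:cut}. We improve it at one early time by using flaring at a second, smaller scale.

\begin{prop}\label{P:close}
For a random word $w$ of sufficiently large length $n$, we have $|f(w)+\chi(\widehat w)|\leq n^{2/3}$ with probability at least $1-n^{-10}$.
\end{prop}

\begin{proof}
Use a Poisson word, and assume properties (1) and (2) from the proof of Theorem~\ref{T:lower}. Proposition~\ref{P:apriori} gives $Q\leq4n$ and $\max W\leq\exp(C(\log n)^4)$.

Put $k'=\lceil(\log\log n)^2\rceil$, $H'=A(k')^4$, and $J=\lceil(\log n)^5\rceil$. At the beginning of the word, take $\lfloor\sqrt n\rfloor$ consecutive intervals of $2JH'$ rounds each. Call an interval \textit{regular} if every multiple of $H'$ in its interior is $H'$-flaring. These events are independent, and each has probability at least $1-2Je^{-ck'}=1-o(1)$. With probability at least $1-e^{-c\sqrt n}$, at least half of the intervals are regular. One regular interval then contains only $q\leq C\sqrt n$ band moves.

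Let $t$ be the center of this interval, and let $W_j$ be the maximum of $W(t+iH')$ over $|i|\leq j$. Lemma~\ref{L:maxprinciple} gives $W_j\leq\frac12W_{j+1}+e^{CH'}q$ for $j<J$. Hence
\[
W(t)\leq2^{-J}\max W+2e^{CH'}q\leq n^{1/2+o(1)}.
\]
By the depth bound in (1), the first $t$ rounds contain at most $n^{1/2+o(1)}$ letters. The proposition now follows from Lemma~\ref{L:cut} and \eqref{E:subadditive}, after conditioning on the length.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:average}]
Apply Kingman's subadditive ergodic theorem \cite{Kingman} to $f$ on the initial segments of an infinite random word. By \eqref{E:subadditive}, the ratio $f(w)/n$ converges almost surely to a constant $\lambda_m\in[0,1]$. Proposition~\ref{P:close} shows that $-\chi(\widehat w)/n\to\lambda_m$ in probability. In the same way, $-\chi^+(\widehat w)/n\to\lambda_m^+\in[\lambda_m,1]$.

Since $|\widehat w|\leq m$, the inequalities \eqref{E:compare} give the three limits in the theorem. The ratios are bounded, so their averages converge as well. Theorem~\ref{T:lower} gives $\lambda_m\geq\kappa$, and $-\chi(\widehat w)\leq n/2$ gives $\lambda_m\leq\frac12$.

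Finally, the permutation of a random word performs an irreducible random walk of period two on the symmetric group. Along $n\equiv m-1\pmod2$, the probability that it is an $m$-cycle therefore tends to $2/m$. Conditioning on an event whose probability is bounded below preserves convergence in probability. This proves the statements for knots.
\end{proof}

\end{document}
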